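\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the strong Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Breuillard's theorem that if a finite symmetric subset of $GL_d(K)$ generates a group which is not virtually solvable, then two words of length at most $N(d)$ freely generate a free group. The field $K$ is arbitrary. The proof uses neither the height gap theorem nor the classical Tits alternative, and it involves no proximal elements. The product formula provides an absolute value on a limit of counterexamples, and the ping-pong is played with limit matrices of minimal rank.
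\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short and self-contained proof of the following theorem of Breuillard \cite{Br}.

\begin{theorem}\label{main}
For each $d\geq 1$ there is an integer $N(d)$ with the following property. Let $K$ be any field and let $F$ be a finite symmetric subset of $GL_d(K)$ containing $1$. If the group $\langle F\rangle$ is not virtually solvable, then $F^{N(d)}$ contains a free pair.
\end{theorem}

Here $F^n$ is the set of products of $n$ elements of $F$, and a \emph{free pair} is a pair of elements which freely generate a free group of rank two. From now on, \emph{symmetric} means stable under inversion and containing $1$.

Without the bound on the length, this is the Tits alternative \cite{Tits}. Bounds depending on the group $\langle F\rangle$ were found by Eskin, Mozes and Oh \cite{EMO} for free semigroups and by Breuillard and Gelander \cite{uti} for free groups. Gelander's notes \cite{Gel} contain uniform bounds for free semigroups, and for free groups when $d=2$; in characteristic zero they rely on Breuillard's work on heights.

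The proof of Theorem \ref{main} in \cite{Br} rests on three results of the companion paper \cite{HG}. These are the height gap theorem, the existence of a conjugate of $F$ whose height is comparable to its normalized height, and a Bochi-type inequality for the joint spectral radius. It also requires bounds for the Arakelov heights of eigenspaces, and estimates for proximal maps that are uniform over all local fields. Chen, Hurtado and Lee \cite{CHL} have since found a much shorter proof of the height gap theorem, which leaves the other ingredients in place. None of these five ingredients is used here.

\medskip
\textit{Comments on the proof.}

An elementary reduction (Section \ref{red}) lets us assume that $F$ generates a strongly irreducible subgroup of $SL_d(K)$. Suppose that $F_n\subset SL_d(K_n)$ are such sets and that $F_n^n$ contains no free pair. We choose a bounded number of short words in each $F_n$, in sufficiently general position. They define a finite set $E$ of matrices over the ultraproduct of the $K_n$. After a conjugation, the entries of these matrices lie in a countable field $L$ which is algebraic over the field of their traces. The argument then has three steps.

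\begin{enumerate}
\item There is a finite list of polynomials in the traces, which have absolute value at most $1$ on bounded groups, and whose heights control the heights of all elements of $L$ (Sections \ref{bounded} and \ref{final}). Let $\theta$ be the one of largest height.
\item Averaging over the places of $K_n$ gives absolute values which converge to an absolute value on $L$ with $|\theta|>1$ (Section \ref{heights}). So $\langle E\rangle$ is unbounded. No non-zero element of $L$ tends to $0$, so general position survives in the limit and never has to be quantified.
\item Among the projective limits of words of length $O(\sqrt n)$, those of minimal rank yield a ping-pong pair (Section \ref{PP}). This contradicts the choice of $F_n$.
\end{enumerate}

Several ideas are borrowed. The division into an arithmetic and a geometric part goes back to Tits, and the selection of a place by comparing heights is Breuillard's \cite{Br}. Chen, Hurtado and Lee \cite{CHL} had the idea of playing the product formula against Thom's almost laws for $U(d)$ \cite{Thom}; Lemma \ref{Phi} is a variant of their device. The escape lemma is due to Eskin, Mozes and Oh \cite{EMO}, and we prove it by linearization, as do Becker and Breuillard \cite{BB}. Limits of rescaled absolute values appear in \cite{MS} and \cite{FG}, and Proposition \ref{place} is close in spirit to the representation theorem for countable globally valued fields in \cite{GVF}. Limit matrices of minimal rank are familiar from \cite{GM} and \cite{AMS}. Separating sets, and the shape of the words in Section \ref{PP}, come from \cite{Tits} and \cite{dense}. Our contribution is to combine these ideas so that both the height gap theorem and the local estimates become unnecessary.

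\begin{remark}
Since we argue by contradiction, we obtain no explicit value for $N(d)$. The constants in \cite{Br} and \cite{HG} can in principle be traced.
\end{remark}

\textit{Some consequences.}

The positive words of length $n$ in a free pair are distinct. So under the assumptions of Theorem \ref{main} we have $|F^n|^{N(d)}\geq |F^{nN(d)}|\geq 2^n$, which is a uniform growth gap. We refer to \cite{Br} for the applications to co-growth, spectral gaps, girth and diophantine properties.

\medskip
We use only textbook results, each recalled where it is needed. They can be found in \cite{Alg} for matrix algebras, in \cite{Bor} for algebraic groups, and in \cite{Bom} and \cite{Lang} for absolute values and heights.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminary reductions}\label{red}

In this section we reduce to strongly irreducible groups and prove three lemmas of linear algebra.

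\subsection{Strongly irreducible groups}

Let $K$ be algebraically closed. A subgroup $\Gamma$ of $SL_d(K)$ is \emph{strongly irreducible} if each of its finite index subgroups acts irreducibly on $K^d$. By Burnside's theorem each of them then spans $M_d(K)$. Hence so does the identity component of the Zariski closure of $\Gamma$. We will prove:

\begin{theorem}\label{irr}
For each $d\geq 2$ there is an integer $N'(d)$ such that, if $K$ is algebraically closed and $F$ is a finite symmetric subset of $SL_d(K)$ generating a strongly irreducible group, then $F^{N'(d)}$ contains a free pair.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{irr} implies Theorem \ref{main}]
We may assume that $K$ is algebraically closed. Let $\GG^0$ be the identity component of the Zariski closure of $\Gamma=\langle F\rangle$. It is not solvable, hence not triangularizable. So the $\GG^0$-module $K^d$ has a composition factor $(\sigma,W)$ of dimension $d'\geq 2$.

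The group $\Gamma$ normalizes $\GG^0$, so it permutes the isomorphism classes of the composition factors. The stabilizer $\Gamma_1$ of the class of $W$ has index at most $d$. Every coset of $\Gamma_1$ meets $F^{d-1}$, so by Schreier's lemma $F_1=F^{2d-1}\cap\Gamma_1$ generates $\Gamma_1$. For $\gamma\in\Gamma_1$ there is $\rho(\gamma)\in PGL(W)$, unique by Schur's lemma, such that
\[
\sigma(\gamma g\gamma^{-1})=\rho(\gamma)\sigma(g)\rho(\gamma)^{-1}\qquad\text{for all } g\in\GG^0 .
\]
Thus $\rho$ is a homomorphism, and on $\Gamma\cap\GG^0$ it agrees with $\sigma$ modulo scalars.

Let $F'$ be the full preimage of $\rho(F_1)$ in $SL(W)$. It is finite and symmetric, and it generates the preimage of $\rho(\Gamma_1)$. This group is strongly irreducible, because every finite index subgroup of $\Gamma\cap\GG^0$ is Zariski dense in $\GG^0$ and so acts irreducibly on $W$. By Theorem \ref{irr} there is a free pair in $(F')^{N'(d')}$. Its image in $PGL(W)$ is a free pair, since a free group of rank two has trivial center. That image lifts to a free pair in $F_1^{N'(d')}$. So we can take $N(d)=(2d-1)\max_{2\leq d'\leq d}N'(d')$.
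\end{proof}

From now on $d\geq 2$ is fixed.

\subsection{Escape and separating sets}

We call a subset $E$ of a group $\Gamma\leq SL_d(K)$ \emph{$D$-dense} if every polynomial of degree at most $D$ on $M_d(K)$ which vanishes on $E$ vanishes on $\Gamma$.

\begin{lemma}\label{escape}
There is $q_0=q_0(d,D)$ such that, for any field $K$ and any finite symmetric $F\subset SL_d(K)$, the group $\langle F\rangle$ has a $D$-dense subset $E\subset F^{q_0}$ with $|E|\leq q_0$.
\end{lemma}

\begin{proof}
Let $V$ be the space of polynomials of degree at most $D$, and let $q_0=\dim V$. Let $V_i\subset V$ consist of the polynomials vanishing on $F^i$. The $V_i$ decrease, and $P\in V_{i+1}$ if and only if $x\mapsto P(fx)$ lies in $V_i$ for all $f\in F$. So the sequence is constant as soon as two consecutive terms agree. Therefore the elements of $V_{q_0}$ vanish on $\langle F\rangle$. Now choose at most $q_0$ points of $F^{q_0}$ whose evaluation functionals on $V$ span those of all points of $F^{q_0}$.
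\end{proof}

\begin{definition}
A finite set $E\subset SL_d(K)$ is \emph{separating} if, for all non-zero linear forms $\ell_1,\dots,\ell_8$ on $M_d(K)$ and all signs $\varepsilon_1,\dots,\varepsilon_8\in\{\pm1\}$, there is $e\in E$ with $\ell_i(e^{\varepsilon_i})\neq 0$ for every $i$.
\end{definition}

\begin{remark}\label{minors}
A set $E$ fails to be separating exactly when it is a union of eight subsets $S_i$ such that, for each $i$, one of $S_i$ and $S_i^{-1}$ does not span $M_d(K)$. Consider the finitely many determinants of size $d^2$ formed from $d^2$ elements of $E$, or from $d^2$ elements of $E^{-1}$. Whether $E$ is separating depends only on which of these vanish. So the property is unchanged when the field is enlarged or restricted, and it passes to ultraproducts of sets of bounded cardinality.
\end{remark}

\begin{lemma}\label{sep}
A finite $8d$-dense subset $E$ of a strongly irreducible group $\Gamma$ is separating. In particular it spans $M_d(K)$.
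\end{lemma}

\begin{proof}
On $SL_d(K)$, the function $P(x)=\prod_i\ell_i(x^{\varepsilon_i})$ is given by a polynomial of degree at most $8d$. The identity component $\GG^0$ of the Zariski closure of $\Gamma$ spans $M_d(K)$, so no factor of $P$ vanishes identically on $\GG^0$. Since $\GG^0$ is an irreducible variety, neither does $P$. Hence $P$ does not vanish identically on $\Gamma$, nor on $E$.
\end{proof}

\subsection{The field of traces}

The next lemma is classical; compare \cite{Bass}.

\begin{lemma}\label{traces}
Let $L\subset K$ be algebraically closed fields. Let $F\subset SL_d(K)$ be symmetric, and let $E\subset\langle F\rangle$ span $M_d(K)$. If $\tr(fee')\in L$ for all $f\in F$ and $e,e'\in E$, then $F$ is conjugate under $GL_d(K)$ to a subset of $SL_d(L)$.
\end{lemma}

\begin{proof}
Let $B\subset E$ be a basis of $M_d(K)$ and let $A$ be its span over $L$. The trace form is non-degenerate, so the matrix $(\tr(bb'))_{b,b'\in B}$ is invertible, and its entries lie in $L$. Hence
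\[
A=\{X\in M_d(K):\ \tr(Xb)\in L\text{ for all }b\in B\}.
\]
Thus $FB\subset A$, and so $\langle F\rangle A\subset A$. It follows that $A$ is an $L$-algebra containing $1=b^{-1}b$ and $F$. It is simple, because $A\otimes_LK=M_d(K)$ is. By Wedderburn's theorem there is an isomorphism $A\to M_d(L)$. It extends to an automorphism of the $K$-algebra $M_d(K)$, which is inner by the Skolem--Noether theorem.
\end{proof}

\section{Traces in bounded groups}\label{bounded}

In this section we construct a polynomial in traces which is small on unitary matrices. It will allow us to recognize an unbounded group from the absolute value of a single number.

\begin{lemma}\label{Phi}
There is a polynomial $\Phi(x,y)$ with integer coefficients in the traces of finitely many words in $x^{\pm1},y^{\pm1}$, depending only on $d$, such that:
\begin{enumerate}
\item[(a)] $|\Phi(a,b)|\leq 1/d$ for all $a,b\in U(d)$;
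\item[(b)] if $\Gamma\leq SL_d(\Qbar)$ is strongly irreducible, then $\Phi(a,b)\neq0$ for some $a,b\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define words by $w_0(x,y)=y$ and $w_{i+1}=[x,w_i]$. The centralizer of $x$ in the free group is $\langle x\rangle$, which contains no non-trivial commutator. So by induction $w_i\notin\langle x\rangle$, and in particular $w_i\neq1$.

Give $U(d)^2$ the bi-invariant metric $\max\{\|a-a'\|,\|b-b'\|\}$, where $\|\cdot\|$ is the Hermitian operator norm. Cover it by $m$ sets of diameter at most $1/4$. Choose $l$ with $2^l\geq d(2d)^m$, and set
\[
\Phi(x,y)=\prod_{j=1}^m\bigl(\tr w_l(x^j,y^j)-d\bigr).
\]

(a) Two of the pairs $(a^i,b^i)$, $0\leq i\leq m$, lie in the same set of the cover. So for some $1\leq j\leq m$ we have $\|a^j-1\|\leq1/4$ and $\|b^j-1\|\leq 1/4$. Unitary matrices satisfy
\[
\|[u,v]-1\|=\|(u-1)(v-1)-(v-1)(u-1)\|\leq 2\,\|u-1\|\,\|v-1\| .
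\]
Hence $\|w_l(a^j,b^j)-1\|\leq 2^{-l}$. The $j$-th factor of $\Phi(a,b)$ therefore has modulus at most $2^{-l}d$, and each of the others has modulus at most $2d$.

(b) Let $\GG^0$ be the identity component of the Zariski closure of $\Gamma$ in $SL_d(\CC)$. It spans $M_d(\CC)$, so by the Lie--Kolchin theorem it is not solvable. Like every non-solvable connected complex linear algebraic group, it contains a copy of $SL_2(\CC)$ or $PGL_2(\CC)$, hence a compact subgroup isomorphic to $SU(2)$ or $SO(3)$. This subgroup contains a free pair $(a,b)$, because $SO(3)$ does (Hausdorff; see \cite[Theorem 2.1]{Wag}). Each $w_l(a^j,b^j)$ is then different from $1$ and conjugate to a unitary matrix, so its trace is not $d$. Thus $\Phi$ does not vanish identically on $\GG^0\times\GG^0$, nor therefore on $\Gamma\times\Gamma$.
\end{proof}

\begin{lemma}\label{test}
Let $k$ be a field with an absolute value, and let $\Delta\leq SL_d(k)$ be a group with bounded entries. Let $a,b\in\Delta$, and let $\tau$ be either $1$ or the trace of an element of $\Delta$. Then $|\Phi(a,b)\,\tau|\leq 1$. If $k$ is ultrametric, then also $|\tau|\leq1$.
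\end{lemma}

\begin{proof}
Suppose that $k$ is ultrametric, and extend the absolute value to an algebraic closure. The powers of an element of $\Delta$ are bounded, so its eigenvalues have absolute value at most $1$. The same then holds for every integer polynomial in traces of elements of $\Delta$.

Otherwise, by Ostrowski's theorem, $k$ embeds in $\CC$ in such a way that $|\cdot|$ is a positive power of the usual modulus. Then $\Delta$ is relatively compact in $SL_d(\CC)$, hence conjugate into $U(d)$. So $\tau$ has modulus at most $d$, and Lemma \ref{Phi}(a) applies.
\end{proof}

\section{Heights and the choice of a place}\label{heights}

In this section we recall what we need about heights and ultraproducts, and we prove the arithmetic half of the theorem, Proposition \ref{place}.

\subsection{Heights}

By a \emph{field with a height} we mean an algebraic closure $K$ of a field $K_0$, where either $K_0=\mathbb{Q}$ (the \emph{number field case}) or $K_0=\kappa(\xi)$ is the field of rational functions over an arbitrary field $\kappa$ (the \emph{function field case}). The standard absolute values on $\mathbb{Q}$ are the usual one and the $p$-adic ones. On $\kappa(\xi)$ they are $\exp(\deg(\cdot))$ and $\exp(-\deg\pi\cdot\mathrm{ord}_\pi(\cdot))$, for $\pi$ monic irreducible; these are all ultrametric.

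Let $K'\subset K$ be a finite extension of $K_0$, and let $|\cdot|_v$ run over the extensions to $K'$ of the standard absolute values. There are weights $\mu_v>0$, the normalized local degrees, for which the product formula $\sum_v\mu_v\log|x|_v=0$ holds for all non-zero $x\in K'$. The height
\[
h(x)=\sum_v\mu_v\log^+|x|_v,\qquad\text{where }\log^+ u=\log\max\{1,u\},
\]
is a finite sum, and it does not depend on the choice of $K'$ containing $x$. In the number field case $h(m)=\log m$ for every integer $m\geq1$. In the function field case $h(\xi)=1$ and $h(2)=0$.

The product formula gives $h(1/x)=h(x)$ for $x\neq0$. We also have
\begin{equation}\label{h1}
h(xy)\leq h(x)+h(y),\qquad h(x\pm y)\leq h(x)+h(y)+h(2).
\end{equation}
If $x^m+a_1x^{m-1}+\dots+a_m=0$, then $|x|_v\leq\max\{1,|2|_v\}\max\{1,|a_1|_v,\dots,|a_m|_v\}$ for every $v$, and so
\begin{equation}\label{h2}
h(x)\leq h(a_1)+\dots+h(a_m)+h(2).
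\end{equation}

\subsection{Limits of absolute values}\label{ultra}

Fix a non-principal ultrafilter on the positive integers. We say that a property holds for \emph{most} $n$ if it holds on a set of the ultrafilter, and we take all limits along the ultrafilter. Among finitely many alternatives which cover all $n$, one holds for most $n$.

The ultraproduct $K^*$ of a sequence of fields $K_n$ consists of the sequences $x=(x_n)$ with $x_n\in K_n$, two sequences being identified if they agree for most $n$. It is a field, and it is algebraically closed if the $K_n$ are. The ultraproduct of sets $E_n\subset SL_d(K_n)$ of bounded cardinality is a finite subset of $SL_d(K^*)$.

Suppose that each $K_n$ carries an absolute value $|\cdot|_n$. For $x\in K^*$ set $|x|=\lim|x_n|_n\in[0,\infty]$, and let
\[
\OO=\{x:|x|<\infty\},\qquad \mathfrak{m}=\{x:|x|=0\},\qquad k=\OO/\mathfrak{m}.
\]
Then $\OO$ is a local ring with maximal ideal $\mathfrak{m}$, and $|\cdot|$ induces an absolute value on the field $k$. It is ultrametric if most of the $|\cdot|_n$ are. We write $x\mapsto\overline{x}$ for reduction modulo $\mathfrak{m}$. This map is injective on every subfield of $\OO$.

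\subsection{Choice of a place}

\begin{proposition}\label{place}
Let $K_n$ be fields with a height, let $\theta=(\theta_n)\in K^*$, and let $T\subset K^*$ be finite. Assume that for all $n$ and all $\tau=(\tau_n)\in T$,
\[
h(\theta_n)>0,\qquad h(2)\leq 2h(\theta_n),\qquad h(\tau_n)\leq 2h(\theta_n).
\]
Let $L\subset K^*$ be the algebraic closure of the subfield generated by $T$. Then there are absolute values $|\cdot|_n$ on the $K_n$, ultrametric in the function field case, for which $L\subset\OO$ and $|\theta|>1$.
\end{proposition}

\begin{proof}
Consider the elements $x\in K^*$ for which there is $C$ with $h(x_n)\leq Ch(\theta_n)$ for most $n$. By \eqref{h1}, \eqref{h2} and the identity $h(1/x)=h(x)$, they form an algebraically closed subfield. It contains $T$, hence $L$.

The field $L$ is countable. List its elements as $x^{(1)}=2,\,x^{(2)},\,x^{(3)},\dots$. Changing representatives to $0$ outside a set of the ultrafilter, we find constants $C_j>0$ such that $h(x^{(j)}_n)\leq C_jh(\theta_n)$ for all $j$ and $n$. We take $x^{(1)}_n=2$ and $C_1=2$.

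Fix $n$. We have
\[
\sum_{j\leq n}\frac{h(x_n^{(j)})}{2^jC_j}<h(\theta_n).
\]
Write both sides as sums over the places of a finite extension containing $\theta_n,x_n^{(1)},\dots,x_n^{(n)}$. At some place $v$ we must have
\[
\sum_{j\leq n}\frac{\log^+|x_n^{(j)}|_v}{2^jC_j}<\log^+|\theta_n|_v .
\]
Thus $|\theta_n|_v>1$, and $|x_n^{(j)}|_v\leq|\theta_n|_v^{2^jC_j}$ for all $j\leq n$. Extend $|\cdot|_v$ to $K_n$ and put $|\cdot|_n=|\cdot|_v^s$, where $s>0$ is chosen so that $|\theta_n|_n=2^{1/4}$. Then
\begin{equation}\label{bdd}
|x_n^{(j)}|_n\leq 2^{2^jC_j/4}\qquad\text{for all } j\leq n.
\end{equation}
If $v$ is ultrametric, then $|\cdot|_n$ is an ultrametric absolute value. If $v$ is archimedean, then \eqref{bdd} with $j=1$ reads $2^s\leq 2$. So $s\leq 1$, and $|\cdot|_n$ is again an absolute value.

The bound \eqref{bdd} does not depend on $n$, so $L\subset\OO$. Finally $|\theta|=2^{1/4}$.
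\end{proof}

\section{Ping-pong}\label{PP}

In this section we prove the geometric half of the theorem, Proposition \ref{free}. Given a field $K$ with an absolute value, we use the maximum norm on $K^d$ and the associated operator norm on $M_d(K)$. The norm of a matrix lies between $M$ and $dM$, where $M$ is the largest absolute value of an entry.

\subsection{A criterion for freeness}

\begin{lemma}\label{pingpong}
Let $K$ be a field with an absolute value, let $y,z\in GL_d(K)$ and let $0<\delta\leq1$. For each of the four letters $t\in\{y,y^{-1},z,z^{-1}\}$, let $A_t$ be a scalar multiple of $t$ with an entry equal to $1$. Assume that:
\begin{enumerate}
\item[(i)] $\|A_{t^{-1}}A_t\|<\delta^2$ for every letter $t$;
\item[(ii)] for all letters $s\neq t^{-1}$ there is $B\in M_d(K)$ with
\[
\|B\|\leq \frac{1}{2\delta}\qquad\text{and}\qquad\|BA_sA_t-A_t\|\leq\frac{\delta}{2}.
\]
\end{enumerate}
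Then $(y,z)$ is a free pair.
\end{lemma}

\begin{proof}
Let $Y_t=\{A_tu:\ u\neq0,\ \|A_tu\|\geq\delta\|u\|\}$. This set contains a column of $A_t$, and it is stable under non-zero scalars. Let $w=A_tu\in Y_t$, with $\delta\|u\|\leq\|w\|$. By (i), $\|A_{t^{-1}}w\|<\delta\|w\|$. For $s\neq t^{-1}$, (ii) gives
\[
\|w\|\leq\|BA_sw\|+\frac{\delta}{2}\|u\|\leq\frac{1}{2\delta}\|A_sw\|+\frac12\|w\|,
\]
that is, $\|A_sw\|\geq\delta\|w\|$. Hence $sY_t\subset Y_s$ whenever $s\neq t^{-1}$. Moreover $t^{-1}$ is the only letter $s$ with $\|A_sw\|<\delta\|w\|$. So $w$ determines $t$, and the four sets $Y_t$ are disjoint.

Given a non-empty reduced word $s_1\cdots s_m$, choose a letter $t$ other than $s_1$ and $s_m^{-1}$. The word maps $Y_t$ into $Y_{s_1}$, so it is not the identity.
\end{proof}

\subsection{Limits of minimal rank}

We use the notation of Paragraph \ref{ultra}.

\begin{proposition}\label{free}
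Let $K_n$ be fields with absolute values. Let $E_n\subset SL_d(K_n)$ be symmetric sets of bounded cardinality, whose ultraproduct $E$ lies in $SL_d(\OO)$. Assume that $\overline{E}\subset SL_d(k)$ is separating and generates an unbounded group. Then there is an integer $C$ such that $E_n^{C\lfloor\sqrt n\rfloor}$ contains a free pair for most $n$.
\end{proposition}

\begin{proof}
Let $\Lambda\subset SL_d(K^*)$ consist of the elements $x=(x_n)$ with $x_n\in E_n^{C\lfloor\sqrt n\rfloor}$, for some integer $C$ which may depend on $x$ but not on $n$. It is a group containing $E$. For $x\in\Lambda$, divide each $x_n$ by one of its entries of largest absolute value. This gives a scalar multiple $A_x\in M_d(\OO)$ of $x$ with an entry equal to $1$. Let $[x]\in M_d(k)$ be its reduction, a non-zero matrix. For $e\in E$, the matrix $[e]$ is proportional to $\overline{e}$.

We have $A_xA_{x'}=cA_{xx'}$ for some scalar $c$. This scalar is an entry of $A_xA_{x'}$, so it lies in $\OO$. Hence
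\begin{equation}\label{mult}
[x][x']\in k\cdot[xx']\qquad\text{for all }x,x'\in\Lambda.
\end{equation}
Let $r\geq 1$ be the smallest rank of $[x]$ for $x\in\Lambda$. We call $x$ \emph{minimal} if $[x]$ has rank $r$.

\medskip
\textbf{Claim 1:} $r<d$.

Let $x_n$ be an element of largest norm in $E_n^{\lfloor\sqrt n\rfloor}$. For large $n$ this set contains all words in $E_n$ of any given length. Since $\langle\overline{E}\rangle$ is unbounded, $\lim\|x_n\|=\infty$. So $A_x=cx$ with $c\in\mathfrak{m}$, and $\det A_x=c^d\in\mathfrak{m}$.

\medskip
\textbf{Claim 2:} \textit{Let $t\in\Lambda$ be minimal. Then $[t^{-1}][t]=0$. If $s\in\Lambda$ and $[s][t]\neq0$, then there is $B\in M_d(\OO)$ with $\overline{B}[s][t]=[t]$.}

By \eqref{mult}, $[t^{-1}][t]$ is a scalar matrix. It is singular by Claim 1, so it is zero. If $[s][t]\neq0$, then it is a non-zero multiple of $[st]$, so its rank is at least $r$. Hence $[s]$ is injective on the image of $[t]$, and some matrix $\overline{B}$ inverts it there.

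\medskip
\textbf{Claim 3:} \textit{There are $y,z\in\Lambda$ such that the four letters $y^{\pm1},z^{\pm1}$ are minimal, and $[s][t]\neq0$ for all letters $s\neq t^{-1}$.}

If $\alpha,\beta\in M_d(k)$ are non-zero, then some entry of $\alpha X\beta$ is a non-zero linear form in $X$. As $\overline{E}$ is separating, any eight conditions of the form $\alpha\,\overline{e}\,\beta\neq0$ or $\alpha\,\overline{e}^{\,-1}\beta\neq0$ are met by a single $e\in E$. We use this three times, together with \eqref{mult}.

First let $g$ be minimal, and choose $e_1\in E$ with $[g]\,\overline{e}_1^{\,\pm1}[g^{-1}]\neq0$ for both signs. Put $x=ge_1g^{-1}$. These two products have rank at most $r$ and are proportional to $[x]$ and $[x^{-1}]$. So $x$ and $x^{-1}$ are both minimal.

Next choose $e_2\in E$ with $[x]\,\overline{e}_2[x]\neq0$ and $[x^{-1}]\,\overline{e}_2^{\,-1}[x^{-1}]\neq0$. Put $y=xe_2$. Then $[y]$ and $[y^{-1}]$ are proportional to $[x]\,\overline{e}_2$ and $\overline{e}_2^{\,-1}[x^{-1}]$. So they have rank $r$, and their squares are non-zero.

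Finally choose $e_3\in E$ with $[y^{\pm1}]\,\overline{e}_3^{\,\pm1}[y^{\pm1}]\neq0$ for all eight choices of signs. Put $z=e_3ye_3^{-1}$. Then $[z^{\pm1}]$ is proportional to $\overline{e}_3[y^{\pm1}]\,\overline{e}_3^{\,-1}$, and Claim 3 follows.

\medskip
By Claims 2 and 3, for all letters $s\neq t^{-1}$ there is $B_{s,t}\in M_d(\OO)$ such that
\[
A_{t^{-1}}A_t\qquad\text{and}\qquad B_{s,t}A_sA_t-A_t
\]
have their entries in $\mathfrak{m}$. So the norms of the $n$-th components of these matrices have limit $0$. Choose $0<\delta\leq 1$ with $\lim\|(B_{s,t})_n\|<1/(2\delta)$ for all $s\neq t^{-1}$. For most $n$, Lemma \ref{pingpong} then applies in $K_n$ and shows that $(y_n,z_n)$ is a free pair.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

It remains to prove Theorem \ref{irr}. We first attach a set $E$ and a number $\theta$ to each $F$, and then pass to the limit.

\subsection{Choice of $E$ and $\theta$}

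\begin{lemma}\label{data}
There is $q=q(d)$ with the following property. Let $F\subset SL_d(K)$ be as in Theorem \ref{irr}. After conjugating $F$ and replacing $K$ by a subfield, $K$ is a field with a height, and there are a symmetric separating set $E\subset F^q$ with $|E|\leq q$ and an element $\theta\in K$ such that:
\begin{enumerate}
\item[(a)] $\theta=\varphi\tau$ with $\tau\in\{1\}\cup\tr(E^3)$, where $\varphi=\Phi(a,b)$ for some $a,b\in E$ in the number field case, and $\varphi=1$ in the function field case;
\item[(b)] $h(\theta)>0$, and $h(x)\leq 2h(\theta)$ for all $x\in\{2\}\cup\tr(E^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $SL_d\times SL_d$, the function $\Phi$ is given by a polynomial in the matrix entries. Let $D\geq 8d$ bound its degree. Lemma \ref{escape} gives a $D$-dense subset $E\subset F^{q_0}$ of $\Gamma=\langle F\rangle$ with $|E|\leq q_0$. It spans $M_d(K)$ by Lemma \ref{sep}. By Lemma \ref{traces} we may conjugate $F$ and assume that $K$ is the algebraic closure of the field generated by the traces $\tr(fee')$, for $f\in F$ and $e,e'\in E$. The group $\Gamma$ remains strongly irreducible and $E$ remains $D$-dense.

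Suppose that all these traces are algebraic over the prime field. We cannot have $K=\overline{\mathbb{F}}_p$, for then $\Gamma$ would be finite, and its trivial subgroup is not irreducible. So $K=\Qbar$. By Lemma \ref{Phi}(b) there are $a,b\in\Gamma$ with $\Phi(a,b)\neq0$. Applying $D$-density to each variable in turn, we may take $a,b\in E$. Set $\varphi=\Phi(a,b)$.

Suppose instead that some $\xi=\tr(fee')$ is transcendental over the prime field. Complete $\xi$ to a transcendence basis of $K$, and let $\kappa$ be the subfield generated by the other elements of the basis. Then $K$ is an algebraic closure of $\kappa(\xi)$. Add $f$ to $E$, and set $\varphi=1$.

In both cases, replace $E$ by $E\cup E^{-1}\cup\{1\}$ and put $q=2q_0+3$. The set $E$ is separating by Lemma \ref{sep}. Let $S=\{1\}\cup\tr(E^3)$, and let $\theta$ be an element of $\varphi S$ of largest height. Since $\varphi$ is non-zero and lies in $\varphi S$, every $x\in S$ satisfies
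\[
h(x)\leq h(\varphi x)+h(1/\varphi)=h(\varphi x)+h(\varphi)\leq 2h(\theta).
\]
In the number field case $S$ contains $\tr(1)=d$, and $h(d)\geq h(2)>0$. In the function field case $S$ contains $\xi$, and $h(\xi)>0=h(2)$. This proves (b).
\end{proof}

\subsection{End of the proof}

Suppose that Theorem \ref{irr} fails for $d$. For each $n$ there is then a set $F_n\subset SL_d(K_n)$ satisfying its assumptions, such that $F_n^n$ contains no free pair. Apply Lemma \ref{data} to each $F_n$ to obtain $E_n$ and $\theta_n$. Let $E\subset SL_d(K^*)$ be the ultraproduct of the $E_n$, and let $\theta=(\theta_n)$. The set $E$ is finite and symmetric. It is separating by Remark \ref{minors}, so it spans $M_d(K^*)$.

Let $L\subset K^*$ be the algebraic closure of the subfield generated by $T=\tr(E^3)$. By Lemma \ref{traces}, applied with $F=E$, some $(g_n)\in GL_d(K^*)$ conjugates $E$ into $SL_d(L)$. Conjugating $F_n$ and $E_n$ by $g_n$ affects neither the existence of free pairs nor the conclusions of Lemma \ref{data}. So we may assume that $E\subset SL_d(L)$.

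By Lemma \ref{data}(b) and Proposition \ref{place}, there are absolute values on the $K_n$ for which $L\subset\OO$ and $|\theta|>1$. Reduction embeds $L$ in $k$. Hence $\overline{E}\subset SL_d(k)$ is separating, by Remark \ref{minors} again.

The sets $E_n$ have bounded cardinality, so Lemma \ref{data}(a) passes to the ultraproduct. There is therefore $\tau\in\{1\}\cup\tr(\overline{E}^{\,3})$ such that one of the following holds:
\begin{itemize}
\item most $K_n$ are in the number field case, and $\overline{\theta}=\Phi(a,b)\,\tau$ for some $a,b\in\overline{E}$;
\item most $K_n$ are in the function field case, $k$ is ultrametric, and $\overline{\theta}=\tau$.
\end{itemize}
Since $|\overline{\theta}|>1$, Lemma \ref{test} shows in both cases that $\langle\overline{E}\rangle$ is unbounded.

Proposition \ref{free} now gives an integer $C$ such that, for most $n$, there is a free pair in
\[
E_n^{C\lfloor\sqrt n\rfloor}\subset F_n^{qC\lfloor\sqrt n\rfloor}.
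\]
For $n\geq (qC)^2$ this pair lies in $F_n^n$, a contradiction. Theorem \ref{irr} follows, and with it Theorem \ref{main}. \qed

\end{document}
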